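\documentclass[twoside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\EE}{\mathbb{E}}

\newenvironment{prf}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title[The generation problem for condensation algebras]
{The generation problem for condensation algebras of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a probabilistic solution of the generation problem in condensation,
for every finite group, field and idempotent. The number of random elements
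needed to obtain the correct composition factors is determined, in the worst
case, up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $G$ denote a finite group, $F$ a field, and $e$ an idempotent of~$FG$. In
most applications $e = e_K := |K|^{-1}\sum_{x \in K} x$ for a subgroup~$K$
whose order is invertible in~$F$. Condensation, which goes back to Parker and
Thackray~\cite{Th}, replaces an $FG$-module~$V$ by the smaller
$eFGe$-module~$Ve$. The condensation algebra $eFGe$ is spanned by the elements
$ege$ with $g \in G$, but generators of~$G$ need not condense to generators
of~$eFGe$. One therefore condenses a few random elements and computes with the
subalgebra they generate. Simple modules may split or become isomorphic on
restriction to this subalgebra. The task of finding a small set which does
generate is known as the \emph{generation problem}.

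The main general result is due to Noeske \cite[Theorem~2.7]{No}. If
$K \unlhd N \leq G$, it suffices to condense generators of~$N$ and
representatives of all double cosets of~$N$ in~$G$. This is effective when~$K$
has a very large normalizer. Otherwise no small generating set has been
available, and the outcome of a condensation must be verified by other means;
see the discussion in~\cite{HMNT}. We show that random elements solve the
problem, with no assumption on a normalizer, and we say how many to take.

Modules are finite-dimensional right modules unless stated otherwise, and
subalgebras contain the identity. Fix an $FG$-module~$V$, put $n := \dim V$
and $d := \dim Ve$, and assume $d > 0$. Let~$A$ be the image of~$FG$ in
$\End_F(V)$. Then $B := eAe$ is the image of $eFGe$ in $\End_F(Ve)$; we write
$J(B)$ for its radical. For a simple module~$S$ with $Se \neq 0$ put
$$\rho(S) := \dim S/\dim Se,$$
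and let~$\rho$ be the largest of these ratios among the composition factors
of~$V$. For example, $\rho(S) = |K|$ if $e = e_K$ and~$S$ is free over~$FK$.
Call~$e$ \emph{faithful for}~$V$ if $Se \neq 0$ for every composition
factor~$S$ of~$V$. Let~$m$ be the maximum of $\dim \Ext^1_{FG}(S,T)$ over all
composition factors $S$,~$T$ of~$V$, and let~$\gamma$ be the minimal number of
generators of~$G$. Finally, let $g_1, g_2, \ldots$ be independent, uniformly
distributed elements of~$G$, and let~$C_t$ be the subalgebra of~$B$ generated
by $eg_1e, \ldots, eg_te$.

\begin{thm}\label{Main}
Let $0 < \varepsilon < 1$ and put $\lambda := \ln(3d^4/\varepsilon)$.

{\rm (a)} If $t \geq 8\rho\lambda$, then $C_t + J(B) = B$ with probability at
least $1 - \varepsilon$. In this event the simple $B$-modules remain simple
and pairwise non-isomorphic over~$C_t$.

{\rm (b)} Suppose that~$e$ is faithful for~$V$. If
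$$t \geq 13\rho\lambda + 3\rho m \qquad\text{or}\qquad
t \geq 17(\gamma+1)\rho^2\lambda\ln^2(4n),$$
then $C_t = B$ with probability at least $1 - \varepsilon$.
\end{thm}

Taking $V = FG$, we see that a single random set of $O(\rho\log|G|)$ elements
gives the correct composition factors of all condensed modules. If~$e$ is
faithful for~$FG$, then $eFGe$ itself is generated by a number of random
elements which is polynomial in~$\rho$ and $\log|G|$.

Section~\ref{Lower} shows that the order $\rho\log d$ in~(a) is best possible.
It also shows that $\rho$ condensed group elements may be necessary however
they are chosen, and that no polynomial bound holds in~(b) without
faithfulness. We do not know whether the factor~$\rho^2$ in the second bound
of~(b) can be replaced by~$\rho$.

The theorem bounds the probability of an error; unlike Noeske's criterion, it
does not certify a given set. Moreover,~$\rho$ depends on the modules one
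wishes to determine. The following test involves only known quantities.

\begin{prp}\label{Test}
Let~$C$ be a subalgebra of~$B$ and let~$M$ be a composition factor of~$Ve$
over~$C$. Suppose that the proportion of $g \in G$ with $ege \in C$ exceeds
$1 - (\dim M)/n$. Then, up to isomorphism, there is exactly one composition
factor~$S$ of~$V$ such that~$M$ occurs in~$Se$, and $Se \cong M$ over~$C$.
\end{prp}

To apply it, compute a composition series of~$Ve$ over~$C_t$. Let~$C$ consist
of the elements of~$B$ which stabilize this series and commute with all
$C_t$-homomorphisms between its factors. Membership of $ege$ in~$C$ can be read
off its matrix. A factor~$M$ which violates the conclusion survives~$k$
further random elements with probability at most $(1 - (\dim M)/n)^k$.

The case $e = 1$ has a consequence for linear groups, finite or not.

\begin{cor}\label{Linear}
Every absolutely irreducible subgroup of $\GL_n(F)$ contains an absolutely
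irreducible subgroup generated by $\lceil 16\ln n\rceil$ elements.
\end{cor}

For $e = 1$ and $F = \mathbb{C}$, a bound of the order given in
Theorem~\ref{Main}(a) follows from the operator inequalities used by Landau
and Russell~\cite{LR} to prove the theorem of Alon and Roichman~\cite{AR}. That
method needs a positive definite form. Our substitute is
Proposition~\ref{TwoSided}, an analogue over any field of the Efron--Stein
inequality~\cite{ES} in two variables. It rests on an averaging lemma for
translates of a subspace. For simple modules this lemma is in Vrana and
Zuiddam \cite[Lemma~3.6]{VZ}, and for irreducible unitary representations in
Jezernik and \v{S}penko \cite[Section~2]{JS}. We need it for arbitrary modules,
where the same submodularity argument as in~\cite{VZ} applies.

\section{Proof for the composition factors}\label{Factors}

We use the standard properties of the exact functor $W \mapsto We$ (see
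\cite[Section~6.2]{Gr}). The simple $B$-modules are the non-zero~$Se$, with~$S$
running through the isomorphism types of composition factors of~$V$, and these
are pairwise non-isomorphic. We have $J(B) = eJ(A)e$. If~$e$ is faithful
for~$V$, then $AeA = A$, and the functor is an equivalence between the module
categories of~$A$ and~$B$.

For subspaces $X$,~$Y$ of a vector space we write
$$[X:Y] := \dim (X+Y)/Y.$$
The symbol~$\EE$ denotes expectation, and~$g$ is a uniformly distributed
element of~$G$.

\subsection{Translates of a subspace}

\begin{lem}\label{Average}
Let~$X$ be a subspace of an $FG$-module~$W$. Let~$\mu$ be a real number such
that $[X:N] \geq \mu\dim W/N$ for all submodules~$N$ of~$W$. Then
$\EE[Xg:Y] \geq \mu\dim W/Y$ for all subspaces~$Y$ of~$W$.
\end{lem}
\begin{prf}
Put $f(Y) := \EE[Xg:Y] - \mu\dim W/Y$. Then $f(Yh) = f(Y)$ for $h \in G$. Since
$Xg + (Y \cap Y') \leq (Xg+Y) \cap (Xg+Y')$, we have
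$$f(Y+Y') + f(Y \cap Y') \leq f(Y) + f(Y').$$
Hence the subspaces at which~$f$ is minimal are closed under sums. The largest
of them,~$N$ say, is therefore a submodule, and
$f(N) = [X:N] - \mu\dim W/N \geq 0$.
\end{prf}

If $X \leq We$, the choice $Y = X \oplus W(1-e)$ gives
\begin{equation}\label{CondAverage}
\EE[Xge:X] \geq \mu\dim We/X.
\end{equation}

\begin{lem}\label{Escape}
Let~$W$ be an $FG$-module and let $0 < U < We$ be a subspace with
$U \cap N = 0$ for every proper submodule~$N$ of~$W$. Put $u := \dim U$ and
$w := \dim We$. Then the probability that $Uge \not\leq U$ is at least
$$\frac{\max\{u, w-u\}}{\dim W} \geq \frac{w}{2\dim W}.$$
\end{lem}
\begin{prf}
The hypothesis of Lemma~\ref{Average} holds for $X = U$ and $\mu = u/\dim W$.
By~(\ref{CondAverage}), the expectation of $[Uge:U]$ is at least
$u(w-u)/\dim W$. On the other hand $[Uge:U] \leq \min\{u, w-u\}$ for all~$g$.
\end{prf}

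Proposition~\ref{Test} follows. Suppose that~$M$ occurs in~$Se$ and that~$Se$
has a $C$-submodule $0 < U < Se$. Then~$M$ occurs in~$U$ or in $Se/U$. By
Lemma~\ref{Escape} with $W = S$, the proportion of~$g$ with $ege \notin C$ is
at least $(\dim M)/n$, a contradiction. Thus $Se \cong M$. If also
$Te \cong M$ for a composition factor $T \not\cong S$, take $W = S \oplus T$
and let~$U$ be the graph of a $C$-isomorphism $Se \to Te$. The proper
submodules of~$W$ are $0$,~$S$ and~$T$, and $\dim W \leq n$. So the lemma gives
the same contradiction.

From now on until the end of Section~\ref{Algebra} we assume that~$F$ is
algebraically closed. This is no restriction in Theorem~\ref{Main}. Indeed,
$FG/J(FG)$ is separable, so the formation of $J(B)$, like that of~$C_t$,
commutes with extension of scalars. A simple module becomes a direct sum of
algebraically conjugate simple modules, and these have the same ratio
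$\dim Se/\dim S$ because~$e$ is defined over the original field. Thus~$\rho$
and faithfulness are unchanged, and~$m$ does not increase.

\subsection{Growth of a subspace, I}

In this subsection and the next,~$S$ is a simple $FG$-module with
$M := Se \neq 0$. Put $r := \dim M$, and write $\bar g \in \End_F(M)$ for the
action of $ege$. If~$L$ is a finite-dimensional vector space, then~$G$ acts on
$L \otimes S$, and~$\bar g$ on $L \otimes M$, through the second factor. The
chain in the next lemma is constructed in the manner of Harder and
Narasimhan~\cite{HN}.

\begin{lem}\label{OneSided}
Let~$X$ be a subspace of $L \otimes M$. There is a chain of subspaces
$0 = L_0 < L_1 < \cdots < L_s = L$ such that the numbers
$l_k := \dim L_k/L_{k-1}$ and
$$a_k := \frac{\dim\bigl(X \cap (L_k \otimes M)\bigr) -
\dim\bigl(X \cap (L_{k-1} \otimes M)\bigr)}{l_k r}$$
satisfy $a_1 \geq \cdots \geq a_s$ and
$$\EE[X\bar g:X] \geq \frac{r}{\rho(S)}\sum_{k=1}^s l_k a_k(1-a_k).$$
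\end{lem}
\begin{prf}
Given $L_{k-1} \neq L$, choose $L_k > L_{k-1}$ so that~$a_k$ is as large as
possible. Choosing $L_{k+1}$ instead would have produced a weighted mean
of~$a_k$ and~$a_{k+1}$. Hence $a_k \geq a_{k+1}$.

Put $W_k := (L_k/L_{k-1}) \otimes S$, and let $X_k \leq W_ke$ be the image of
$X \cap (L_k \otimes M)$. Then $\dim X_k = a_kl_kr$. Every submodule of~$W_k$
has the form $N = (L'/L_{k-1}) \otimes S$ with $L_{k-1} \leq L' \leq L_k$. The
space $X_k \cap N$ is the image of $X \cap (L' \otimes M)$, so by the choice
of~$L_k$ its dimension is at most $a_kr\dim L'/L_{k-1}$. Therefore
$$[X_k:N] \geq a_kr\dim L_k/L' = \frac{a_k}{\rho(S)}\dim W_k/N,$$
and~(\ref{CondAverage}) yields
$$\EE[X_k\bar g:X_k] \geq \frac{a_k}{\rho(S)}\,l_kr(1-a_k).$$
Now $[X\bar g:X]$ is the rank of the map $X \to (L \otimes M)/X$ induced
by~$\bar g$. This map respects the filtrations of both sides defined by the
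spaces $L_k \otimes M$. On the $k$-th layers it induces the map
$X_k \to W_ke/X_k$ given by~$\bar g$. The rank of a block triangular matrix is
at least the sum of the ranks of its diagonal blocks. Hence
$[X\bar g:X] \geq \sum_k [X_k\bar g:X_k]$, and the assertion follows.
\end{prf}

\subsection{Growth of a subspace, II}

The bound of Lemma~\ref{OneSided} vanishes if all~$a_k$ are $0$ or~$1$, as
happens for a right ideal of $\End_F(M)$. We therefore multiply on both sides.

\begin{prp}\label{TwoSided}
Let~$X$ be a subspace of $\End_F(M)$ of dimension~$c$. Then
$$\EE[X\bar g:X] + \EE[\bar gX:X] \geq \frac{c\,(r^2-c)}{\rho(S)\,r^2}.$$
\end{prp}
\begin{prf}
Identify $\End_F(M)$ with $M^* \otimes M$. Here $M^* = eS^*$, where~$S^*$ is
the simple left module dual to~$S$. Right multiplication by~$\bar g$ is the
action of $ege$ on the second factor, and left multiplication is its action on
the first. Lemma~\ref{OneSided} gives a chain $(L_k)$ in~$M^*$ and
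numbers~$a_k$. Let $\alpha_1 \geq \cdots \geq \alpha_r$ be the sequence in
which each~$a_k$ is repeated~$l_k$ times. The same lemma for left modules
gives a chain in~$M$ and a sequence $\beta_1 \geq \cdots \geq \beta_r$.

Regard $\alpha\colon (i,j) \mapsto \alpha_i$ and
$\beta\colon (i,j) \mapsto \beta_j$ as functions on $\{1, \ldots, r\}^2$, and
write $\langle\,\cdot\,\rangle$ for the mean over this set. Then
$\langle\alpha\rangle = \langle\beta\rangle = x$, where $x := c/r^2$. With
$\alpha' := \alpha - x$ and $\beta' := \beta - x$, the two estimates add up to
\begin{equation}\label{Sum}
\EE[X\bar g:X] + \EE[\bar gX:X] \geq \frac{r^2}{\rho(S)}
\bigl(2x(1-x) - \langle\alpha'^2\rangle - \langle\beta'^2\rangle\bigr).
\end{equation}

Choose ordered bases of~$M^*$ and~$M$ such that the members of the two chains
are spanned by initial segments. Order the product basis lexicographically,
and let~$D$ be the set of leading positions $(i,j)$ of non-zero elements
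of~$X$. A subspace has as many leading positions as its dimension. Thus
$|D| = c$, and the number~$c_k$ of $(i,j) \in D$ with $i \leq \dim L_k$
satisfies
$$c_k \geq \dim\bigl(X \cap (L_k \otimes M)\bigr)
= r(l_1a_1 + \cdots + l_ka_k).$$
Put $a_{s+1} := 0$. As the~$a_k$ are non-increasing, summation by parts gives
$$\sum_{(i,j) \in D}\alpha_i = \sum_{k=1}^s (a_k - a_{k+1})c_k
\geq r\sum_{k=1}^s l_ka_k^2.$$
In terms of the characteristic function~$\chi$ of~$D$, this says
$\langle\chi\alpha\rangle \geq \langle\alpha^2\rangle$. Putting
$\chi' := \chi - x$, we get
$\langle\chi'\alpha'\rangle \geq \langle\alpha'^2\rangle$. The same argument,
with the same set~$D$, shows
$\langle\chi'\beta'\rangle \geq \langle\beta'^2\rangle$. Since
$\langle\chi'^2\rangle = x(1-x)$ and $\langle\alpha'\beta'\rangle = 0$, it
follows that
$$0 \leq \langle(\chi' - \alpha' - \beta')^2\rangle
\leq x(1-x) - \langle\alpha'^2\rangle - \langle\beta'^2\rangle.$$
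So the right hand side of~(\ref{Sum}) is at least $r^2x(1-x)/\rho(S)$, as
claimed.
\end{prf}

\begin{lem}\label{Single}
The probability that $\bar g_1, \ldots, \bar g_t$ fail to generate $\End_F(M)$
is less than $r^4\exp\bigl(-t/(4\rho(S))\bigr)$.
\end{lem}
\begin{prf}
Let~$X_t$ be the subalgebra generated by $\bar g_1, \ldots, \bar g_t$, and put
$$\Phi_t := \frac{r^2}{\dim X_t} - 1.$$
Fix $g_1, \ldots, g_t$ and write $c := \dim X_t$. Let~$\Delta$ be the larger of
$[X_t\bar g_{t+1}:X_t]$ and $[\bar g_{t+1}X_t:X_t]$. Then $\Delta \leq c$ and
$\dim X_{t+1} \geq c + \Delta$, whence
$$\Phi_t - \Phi_{t+1} \geq \frac{r^2\Delta}{c(c+\Delta)}
\geq \frac{r^2\Delta}{2c^2}.$$
By Proposition~\ref{TwoSided}, the mean of~$\Delta$ over~$g_{t+1}$ is at least
$c(r^2-c)/(2\rho(S)r^2)$. Hence the mean of $\Phi_t - \Phi_{t+1}$ is at least
$\Phi_t/(4\rho(S))$. As $\Phi_0 < r^2$, induction gives
$\EE\Phi_t < r^2\exp(-t/(4\rho(S)))$. If $X_t \neq \End_F(M)$, then
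$\Phi_t \geq 1/r^2$, and Markov's inequality finishes the proof.
\end{prf}

\subsection{Separating the simple modules}\label{Separate}

We now prove Theorem~\ref{Main}(a). Note that $\rho \geq 1$ and $\lambda > 1$.
Put $t_1 := \lceil 4\rho\lambda\rceil$ and $t_2 := \lceil 2\rho\lambda\rceil$,
so that $t_1 + t_2 \leq 8\rho\lambda$. The dimensions of the simple
$B$-modules add up to at most~$d$. By Lemma~\ref{Single}, they are all simple
over~$C_{t_1}$, except with probability at most
$d^4\exp(-\lambda) = \varepsilon/3$.

Fix $g_1, \ldots, g_{t_1}$ for which they are simple. Suppose that
$S \not\cong T$, but that the non-zero modules $Se$ and~$Te$ are isomorphic
over~$C_{t_1}$. The isomorphism is unique up to a scalar; let
$U \leq (S \oplus T)e$ be its graph. If the two modules are still isomorphic
over $C_{t_1+t_2}$, each of the~$t_2$ new generators stabilizes~$U$. By
Lemma~\ref{Escape} with $W = S \oplus T$, this has probability at most
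$(1 - 1/(2\rho))^{t_2} \leq \exp(-\lambda)$. There are at most~$d^2$ pairs.

Hence, with probability at least $1 - 2\varepsilon/3$, the simple $B$-modules
are simple and pairwise non-isomorphic over $C_{t_1+t_2}$. By Wedderburn's
theorem, $C_{t_1+t_2}$ then maps onto $B/J(B)$. This proves~(a).

We turn to Corollary~\ref{Linear}. Choose~$n^2$ elements of the given group
which form a basis of $\Mat_n(F)$, and let~$H$ be the subgroup they generate.
There is a finitely generated subring~$R$ of~$F$ such that $H \leq \GL_n(R)$
and such that these elements form a basis of $\Mat_n(R)$. The residue field
of~$R$ at a maximal ideal is finite, and the reduction of~$H$ is a finite
absolutely irreducible group. By Lemma~\ref{Single} with $e = 1$, some
$\lceil 16\ln n\rceil$ of its elements generate the full matrix algebra. Lift
them to~$H$. Then there are~$n^2$ words in the lifts whose coordinate matrix
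has non-zero determinant modulo the maximal ideal. These words span
$\Mat_n(F)$, as required.

\section{Proof for the condensation algebra}\label{Algebra}

In this section~$e$ is faithful for~$V$, and $J := J(B)$. A subalgebra~$C$
of~$B$ is called \emph{full} if $C + J = B$. In view of
Subsection~\ref{Separate}, we fix $g_1, \ldots, g_{t_1+t_2}$ such that
$C_{t_1+t_2}$ is full. It remains to find~$t_3$ such that
$C_{t_1+t_2+t_3} \neq B$ has probability at most $\varepsilon/3$.

\subsection{Derivations}

For simple $B$-modules $M$ and~$N$, the space $\Hom_F(M,N)$ is a simple
$B$-bimodule, maps being written on the right. Let $\mathcal{D}_C(M,N)$ denote
the space of derivations $\delta\colon B \to \Hom_F(M,N)$ which vanish on~$C$.
Each such~$\delta$ defines an extension $M \oplus_\delta N$ with
submodule~$N$, the action being
$$(v,w)b := (vb,\, v\delta(b) + wb).$$

\begin{lem}\label{Derivations}
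Let~$C$ be full. Then the map $\mathcal{D}_C(M,N) \to \Ext^1_B(M,N)$ so defined
is injective. If $\mathcal{D}_C(M,N) = 0$ for all simple $M$ and~$N$, then
$C = B$.
\end{lem}
\begin{prf}
If the extension splits, then $\delta(b) = b\varphi - \varphi b$ for some
linear map~$\varphi$. Thus~$\delta$ vanishes on~$J$ as well as on~$C$, and
$\delta = 0$.

Suppose that $C \neq B$. A subalgebra mapping onto $B/J^2$ equals~$B$, so
$I := (C \cap J) + J^2$ is properly contained in~$J$. It is an ideal, as
$B = C + J$. The bimodule $J/I$ has a simple quotient, which is of the form
$\Hom_F(M,N)$. Let $\pi\colon J \to \Hom_F(M,N)$ be the corresponding
surjection. Then $\delta(c+j) := \pi(j)$, for $c \in C$ and $j \in J$, is a
well-defined non-zero element of $\mathcal{D}_C(M,N)$.
\end{prf}

For a pair $M = Se$, $N = Te$ and $t \geq t_1 + t_2$, put
$k_t := \dim\mathcal{D}_{C_t}(M,N)$. The kernel of a derivation is a
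subalgebra. Hence $\mathcal{D}_{C_{t+1}}(M,N)$ consists of those
$\delta \in \mathcal{D}_{C_t}(M,N)$ with $\delta(eg_{t+1}e) = 0$.

\subsection{The first bound}

By Lemma~\ref{Derivations} and Morita equivalence,
$k_t \leq \dim\Ext^1_A(S,T) \leq m$. Let
$0 \neq \delta \in \mathcal{D}_{C_t}(M,N)$. Then $M \oplus_\delta N \cong We$
for a non-split extension $0 \to T \to W \to S \to 0$ of $A$-modules. The only
proper submodules of~$W$ are $0$ and~$T$. The subspace $U = M \oplus 0$ meets
them trivially, and it is stabilized by $ege$ exactly if $\delta(ege) = 0$. By
Lemma~\ref{Escape}, we therefore have $k_{t+1} < k_t$ with probability at
least $1/(2\rho)$ whenever $k_t > 0$.

When~$k_t$ drops, the number $2^{k_t} - 1$ is at least halved. Thus each step
multiplies its expectation by at most $1 - 1/(4\rho)$. Take
$t_3 := \lceil 4\rho\lambda + 3\rho m\rceil$. The probability that one of the
at most~$d^2$ spaces of derivations is non-zero after~$t_3$ steps is at most
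$$d^2\,2^m\exp\bigl(-t_3/(4\rho)\bigr) \leq d^2\exp(-\lambda)
\leq \varepsilon/3.$$
As $t_1 + t_2 + t_3 \leq 13\rho\lambda + 3\rho m$, the first bound of
Theorem~\ref{Main}(b) follows from Lemma~\ref{Derivations}.

\subsection{The second bound}

The next lemma adapts the argument of Montgomery and Small~\cite{MS} that
finite generation passes from~$A$ to $eAe$ if $AeA = A$. We need the
generators to be condensed group elements.

\begin{lem}\label{Schreier}
Let~$Z$ be a generating set of~$G$ containing~$1$. Let $x_1, \ldots, x_s$ and
$y_1, \ldots, y_s$ be elements of~$G$ with
\begin{equation}\label{Span}
\sum_{i=1}^s Aex_i = A = \sum_{j=1}^s y_jeA.
\end{equation}
If a full subalgebra~$C$ contains $ex_izy_je$ for all $i$,~$j$ and all
$z \in Z$, then $C = B$.
\end{lem}
\begin{prf}
Let~$P$ be the column $(ex_i)$ and~$Q$ the row $(y_je)$. By~(\ref{Span}), there
are a row~$P'$ over~$Ae$ and a column~$Q'$ over~$eA$ with $P'P = 1 = QQ'$.
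Choose $R \in \Mat_s(C)$ congruent to $Q'P' \in \Mat_s(B)$ modulo~$J$. Then
$u := QRP$ lies in $1 + J(A)$, so $u^{-1} = f(u)$ for a polynomial~$f$
over~$F$. As $PQ \in \Mat_s(C)$, the matrix $R' := Rf(PQR)$ lies in
$\Mat_s(C)$, and $QR'P = uf(u) = 1$. Hence
$$PabQ = (PaQ)R'(PbQ) \qquad\text{for } a, b \in A.$$
It follows that $\{a \in A \mid PaQ \in \Mat_s(C)\}$ is a subalgebra of~$A$. It
contains the image of~$Z$, and so it equals~$A$. In particular, $C$ contains
$ex_1Ay_1e = B$.
\end{prf}

Put $s := \lceil\rho\ln(4n)\rceil$ and choose the $x_i$ and~$y_j$ independently
and uniformly. We claim that~(\ref{Span}) holds with probability at
least~$1/2$. For a simple $A$-module~$S$, repeated application of
Lemma~\ref{Average} with $X = Se$ and $\mu = 1/\rho$ shows that the expected
codimension of $\sum_i Sex_i$ in~$S$ is at most
$(1 - 1/\rho)^s\dim S \leq (\dim S)/(4n)$. Thus $\sum_i Sex_i = S$ for all~$S$,
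except with probability at most~$1/4$. In that case the left ideal
$\sum_i Aex_i$ annihilates no non-zero element of any simple left
module~$S^*$, and hence equals~$A$. The other half of~(\ref{Span}) is treated
symmetrically, which proves the claim.

Choose~$Z$ with $|Z| = \gamma + 1$, and put $\nu := (\gamma+1)s^2$. Fix~$C_t$
and a pair $M$,~$N$. For $g \in G$ let $\kappa(g)$ be the rank of the linear
map $\delta \mapsto \delta(ege)$ on $\mathcal{D}_{C_t}(M,N)$, so that
$k_{t+1} = k_t - \kappa(g_{t+1})$. If~(\ref{Span}) holds, then by
Lemma~\ref{Schreier} no non-zero element of $\mathcal{D}_{C_t}(M,N)$ vanishes
on all $ex_izy_je$, and so
$$\sum_{i,z,j}\kappa(x_izy_j) \geq k_t.$$
Each of the~$\nu$ elements $x_izy_j$ is uniformly distributed. Taking
expectations, we find $\nu\,\EE\kappa(g) \geq k_t/2$. Thus each step multiplies
the expectation of~$k_t$ by at most $1 - 1/(2\nu)$.

By Lemma~\ref{Derivations}, the sum of the~$k_t$ over all pairs $M$,~$N$ is at
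most $\dim J/J^2 \leq d^2$. After $t_3 := \lceil 2\nu\lambda\rceil$ steps, it is
non-zero with probability at most $d^2\exp(-\lambda) \leq \varepsilon/3$.
Finally, $s \leq 2\rho\ln(4n)$ and $8 \leq 5\ln^2(4n)$, whence
$$t_1 + t_2 + t_3 \leq (8\rho + 3\nu)\lambda
\leq 17(\gamma+1)\rho^2\lambda\ln^2(4n).$$
Theorem~\ref{Main} is now proved.

\section{Lower bounds}\label{Lower}

In all three examples $e = e_K$ for a subgroup~$K$. In the first two, the
characteristic of~$F$ is not~$2$, and~$G$ is generated by all diagonal sign
matrices and a transitive group of permutation matrices. The natural
module~$V$ is then absolutely simple. (In characteristic~$2$, use cube roots of
unity instead of signs.)

\subsection{Random elements}

Let $\rho, d \geq 2$ be integers. Let~$V$ have the basis $v_{i,a}$ with
$i \in \mathbb{Z}/d$ and $a \in \mathbb{Z}/\rho$, and take all permutations
$(i,a) \mapsto (i+j, a+a_i)$ with $j \in \mathbb{Z}/d$ and
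$(a_i) \in (\mathbb{Z}/\rho)^d$. Let~$K$ be the group of sign matrices fixing
every~$v_{i,0}$. Then the~$v_{i,0}$ form a basis of~$Ve$, so $\rho$ and~$d$ have
their previous meaning.

We have $v_{i,0}ege = 0$ exactly if $a_i \neq 0$, and the~$a_i$ of a random
element are independent and uniform. Suppose that $t \leq (\rho-1)\ln d$.
Then~$v_{i,0}$ is annihilated by all of $eg_1e, \ldots, eg_te$ with probability
$(1 - 1/\rho)^t \geq 1/d$, independently for the different~$i$. Such a vector
spans a proper $C_t$-submodule. Hence~$Ve$ is simple over~$C_t$ with
probability at most $(1 - 1/d)^d < 1/2$. For $\varepsilon = 1/2$, the bound of
Theorem~\ref{Main}(a) is therefore sharp up to an absolute constant, for all
such $\rho$ and~$d$.

For comparison, $N_G(K)$ consists of the elements with all $a_i = 0$. It has at
least $\rho^d/d$ double cosets in~$G$, while $O(\rho\log d)$ random elements
generate~$B$.

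\subsection{Arbitrary elements}

Let~$q$ be an odd prime. Let~$V$ have the basis~$v_z$ with
$z \in \mathbb{F}_q^2$, permuted by the translations. Put
$\Gamma := \{(x,x^2) \mid x \in \mathbb{F}_q\}$, and let~$K$ be the group of
sign matrices fixing~$v_z$ for all $z \in \Gamma$. Then $d = \rho = q$. For
each $\tau \neq 0$ there is at most one $z \in \Gamma$ with
$z + \tau \in \Gamma$. So every $ege$ stabilizes all but at most one of the
lines $Fv_z$, $z \in \Gamma$. Any fewer than~$\rho$ condensed group elements
thus act reducibly on~$Ve$.

\subsection{An idempotent which is not faithful}

Let~$F$ have odd characteristic~$p$. Let $K = \mathbb{F}_p^\times$ act by
scalars on $Q = \mathbb{F}_p^{\,p}$, and put $G := Q \rtimes K$ and $V := FG$.
All simple modules have dimension~$1$. Hence $\rho = 1$, and also $m \leq p$,
$\gamma \leq p+1$ and $\ln n \leq (p+1)\ln p$.

As $|K|$ is prime to~$p$, we can write
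$FQ = F[x_1, \ldots, x_p]/(x_1^p, \ldots, x_p^p)$, where~$K$ acts on all~$x_i$
by the same faithful character. The algebra $B = eFGe$ is isomorphic to the
algebra of $K$-fixed points in~$FQ$, which is spanned by the monomials of degree
divisible by $p-1$. It is local, and the monomials of degree $p-1$ are linearly
independent modulo $J(B)^2$. Every generating set of~$B$ therefore has at least
$\binom{2p-2}{p-1} \geq 2^{p-1}$ elements. This exceeds any fixed polynomial in
$\rho$, $m$, $\gamma$, $|K|$ and $\log|G|$ for large~$p$, so the faithfulness
assumption in Theorem~\ref{Main}(b) cannot be dropped.

\begin{thebibliography}{99}

\bibitem{AR} {\sc N.~Alon and Y.~Roichman}, Random Cayley graphs and expanders,
{\em Random Structures Algorithms} {\bf 5} (1994), 271--284.

\bibitem{ES} {\sc B.~Efron and C.~Stein}, The jackknife estimate of variance,
{\em Ann.\ Statist.} {\bf 9} (1981), 586--596.

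\bibitem{Gr} {\sc J.~A.~Green}, Polynomial representations of $\GL_n$, Lecture
Notes in Mathematics, vol.~830, Springer, 1980.

\bibitem{HN} {\sc G.~Harder and M.~S.~Narasimhan}, On the cohomology groups of
moduli spaces of vector bundles on curves, {\em Math.\ Ann.} {\bf 212} (1975),
215--248.

\bibitem{HMNT} {\sc G.~Hiss, J.~M\"uller, F.~Noeske and J.~Thackray}, The Brauer
characters of the sporadic simple Harada--Norton group and its automorphism
group in characteristics $2$ and~$3$, {\em LMS J.\ Comput.\ Math.} {\bf 15}
(2012), 257--280.

\bibitem{JS} {\sc U.~Jezernik and \v{S}.~\v{S}penko}, Additive diameters and
covering complexity of irreducible representations, preprint, 2026,
arXiv:2609.03882.

\bibitem{LR} {\sc Z.~Landau and A.~Russell}, Random Cayley graphs are expanders:
a simple proof of the Alon--Roichman theorem, {\em Electron.\ J.\ Combin.}
{\bf 11} (2004), R62.

\bibitem{MS} {\sc S.~Montgomery and L.~W.~Small}, Fixed rings of Noetherian
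rings, {\em Bull.\ London Math.\ Soc.} {\bf 13} (1981), 33--38.

\bibitem{No} {\sc F.~Noeske}, Tackling the generation problem in condensation,
{\em J.~Algebra} {\bf 309} (2007), 711--722.

\bibitem{Th} {\sc J.~G.~Thackray}, Modular representations of some finite
groups, PhD thesis, University of Cambridge, 1981.

\bibitem{VZ} {\sc P.~Vrana and J.~Zuiddam}, The asymptotic spectrum of tensors
is connected, preprint, 2026, arXiv:2611.34664.

\end{thebibliography}
\end{document}
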